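\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\co}{\mathcal O}
\newcommand{\cv}{\mathcal V}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\PP}{\mathbb P}

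\title[Locally free tangent sheaves and degenerations]{Distributions with locally free tangent sheaf in degenerating families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pereira and dos Santos proved that, in a \emph{smooth} proper family, local freeness of the tangent sheaf of a distribution passes from one fibre to its neighbours when the singular set has codimension at least three. We remove the smoothness assumption. In a proper flat family of pure relative dimension, with an arbitrarily singular special fibre, the nearby tangent sheaves are locally free at all smooth points of the fibres and, over a field, at all complete intersection points. If the special fibre is normal, the locus $\LF$ of fibres with locally free tangent sheaf is locally closed, and it is a neighbourhood of the special point as soon as the general fibre is smooth. For foliations, singularities of codimension two are allowed if they satisfy a Kupka condition, which we formulate on singular varieties. Examples show that the conclusion fails at Gorenstein points and that $\LF$ can be an arbitrary closed set.
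\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about what happens to the tangent sheaf of a distribution when the ambient variety degenerates.

Cukierman and Pereira \cite{CP} showed that the splitting of the tangent sheaf of a foliation on $\PP^n_{\mathbb C}$ survives small deformations if the singular set has codimension at least three. Pereira and dos Santos \cite{PS} found the general statement behind this. Their main theorem concerns a relative distribution $\cv$ for a \emph{smooth} and proper morphism $f:X\to S$. It says that if $\sing(\cv)$ meets a fibre $X_o$ in codimension at least three and $T_{\cv_o}$ is locally free, then $T_{\cv_s}$ is locally free for $s$ near $o$. Their second theorem admits Kupka points in codimension two. We go further in three directions:
\begin{enumerate}[(i)]
\item we replace smoothness by flatness, with no condition on the singularities of $X_o$;
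\item we describe the locus of local freeness when nearby fibres are singular too;
\item we allow Kupka points at which the ambient variety is singular.
\end{enumerate}

\subsection{Openness results}
Let $f:X\to S$ be a flat morphism of finite type between Noetherian schemes, and let $T_f=(\Omega^1_f)^\vee$. As in \cite{PS}, a \emph{distribution} $\cv$ is a coherent submodule $T_\cv\subset T_f$ whose quotient is torsion-less, i.e.\ embeds locally in a free module. We call $x\in X$ \emph{regular} if $T_{\cv,x}$ is free and $\Omega^1_{f,x}\to T_{\cv,x}^\vee$ is surjective. The regular points form an open set $\mathrm{Reg}(\cv)$, on which we take $T_\cv$ to have constant rank. Its complement is $\sing(\cv)$. The sheaf $T_{\cv_s}$ consists of the vector fields on the fibre $X_s$ which belong to $T_\cv|_{X_s}$ over $\mathrm{Reg}(\cv)\cap X_s$. If $f$ is smooth and $\mathrm{Reg}(\cv)$ is dense in the fibres, these notions agree with those of \cite[Appendix B]{PS}.

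\begin{THM}\label{A}
Let $f:X\to S$ be a proper and flat morphism of Noetherian schemes with fibres of pure dimension $n$, and let $\cv$ be a distribution on $X/S$. Let $o\in S$ be a point such that
\begin{enumerate}[(1)]
\item $\codim(\sing(\cv)\cap X_o,X_o)\ge3$, and
\item $T_{\cv_o}$ is locally free.
\end{enumerate}
Then, for every $s$ in a neighbourhood of $o$, the sheaf $T_{\cv_s}$ is free at each smooth point of $X_s$. If $S$ is a scheme over a field, it is free at each point where $X_s$ is a local complete intersection.
\end{THM}

For smooth $f$ this is the main theorem of \cite{PS}. In Theorem \ref{A}, the fibre $X_o$ may be reducible or non-reduced, and it may have embedded points. A mild assumption on $X_o$ gives control of the set
\[
\LF=\{s\in S\,:\,T_{\cv_s}\text{ is locally free}\}
\]
whatever the singularities of the nearby fibres.

\begin{THM}\label{B}
In the situation of Theorem \ref{A}, suppose that $X_o$ satisfies Serre's condition $\mathrm S_2$ (for instance, that it is normal). After replacing $S$ by a neighbourhood of $o$, the following hold.
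\begin{enumerate}[(i)]
\item The set $\LF$ is closed, and the sheaves $T_{\cv_s}$, $s\in\LF$, are the restrictions of one vector bundle on $X\times_S\LF_{\rm red}$.
\item If the points with smooth fibre are dense in $S$, then $\LF=S$. If in addition $S$ is reduced, then $T_\cv$ is locally free. Over a field, ``smooth'' may be replaced by ``local complete intersection''.
\item If $X_o$ has depth $\ge3$ at each point of $\sing(\cv)\cap X_o$ of codimension $\ge3$ in $X_o$, then $\LF=S$ and $T_\cv$ is locally free.
\end{enumerate}
\end{THM}

In Definition \ref{kupka} we extend the notion of Kupka point to singular varieties. The condition $\mathrm d\omega(x)\ne0$ is replaced by the injectivity of a vector field acting on the socle of a local cohomology module. The next result extends the second theorem of \cite{PS}.

\begin{THM}\label{C}
If $\cv$ is involutive, Theorems \ref{A} and \ref{B} remain true with {\rm(1)} replaced by
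\begin{enumerate}
\item[$(1')$] every point of $\sing(\cv)\cap X_o$ of codimension $\le2$ in $X_o$ is a Kupka point.
\end{enumerate}
\end{THM}

\subsection{The limits of openness}
One would like $\LF$ to be a neighbourhood of $o$ for every flat $f$. This is false, even for foliations on projective families of normal varieties. Every closed subset of an affine variety occurs as $\LF$ (Example \ref{cone}, a variant of \cite[Example 12]{K13}). In Theorem \ref{A}, ``complete intersection'' cannot be weakened to ``Gorenstein'' (Example \ref{mu2}, in characteristic two). Singularities of codimension two cannot be admitted freely either (Example \ref{quadrics}). We do not know whether the assertion about complete intersections holds in mixed characteristic.

\subsection{Earlier work and method}
The proof in \cite{PS} lifts a basis of $T_{\cv_o}$ order by order. The obstructions lie in the second local cohomology of $\co_{X_o}$ along the singular set, and they vanish because the depth is at least three. This mechanism goes back to \cite[Exp.~XI]{sga2}; see also \cite{K95}. It gives Theorem \ref{B}(iii), for which we claim no novelty.

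Smooth varieties can, however, degenerate to normal ones of depth two. The cone over the product of a complex K3 surface with $\PP^1$, in a sufficiently ample embedding, has depth three at its vertex. A general linear function on it has smooth general fibres, while its zero fibre is a normal threefold of depth two.

For \emph{line bundles}, fibres of small depth were studied by Koll\'ar \cite{K13,K16} and by Bhatt and de Jong \cite{BJ}. The latter paper also treats higher rank in characteristic $p$, up to finite covers. Their Lefschetz theorems concern bundles given on a whole punctured spectrum, so local freeness on the nearby fibres is a hypothesis there. Here it is the conclusion. At smooth points it is a problem only in higher rank, since regular local rings are factorial.

Instead of making the obstructions vanish, we bound their effect. Let $E$ be a bundle which is trivial on the special fibre. We show that the local cohomology of $E$ at a nearby point has length at most $C\cdot\operatorname{rank}E$, with $C$ \emph{independent of $E$} (Proposition \ref{bound}). At a smooth point, the tensor powers of a non-trivial bundle violate every such bound (Corollary \ref{regular}). This second step adapts to higher rank an argument for line bundles, due to Koll\'ar and presented in \cite{stacks}: a certain Euler characteristic is polynomial in the exponent, and a bounded polynomial is constant. At complete intersection points we use Frobenius pull-backs, in the manner of \cite{DLM,DS}.

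\subsection*{Notations and conventions}
\begin{enumerate}[(1)]
\item Rings and schemes are Noetherian. Vector bundles have constant finite rank.
\item For a local ring $(A,\g m)$ we put $A^\circ=\Spec A\setminus\{\g m\}$. The length of a module $F$ is $\ell(F)$. For a bundle $E$ on $A^\circ$ we write $h^1(E)=\ell(H^1(A^\circ,E))$.
\item The kernel and cokernel of $t:F\to F$ are $F[t]$ and $F/t$.
\item The indices $[F_1:F_2]$ and $\{F_1:F_2\}$, which compare two modules agreeing away from the closed point, are defined in Appendix \ref{index}.
\item A bundle $E$ on an open subset $U\subset X$ is \emph{trivial at} $x\in X$ if it is trivial on $U\cap\Spec\co_{X,x}$. The set of such $x$ is open in $X$.
\end{enumerate}

\section{Vector bundles on punctured spectra}

\subsection{Triviality and the growth of cohomology}
Let $(A,\g m)$ be a local ring of depth $\ge3$ and $E$ a bundle on $A^\circ$. Then $H^0(A^\circ,E)$ is a finite module and $h^1(E)<\infty$. Indeed, let $F$ be a finite module extending $E$. For $a\in\g m$ the module $F_a$ is projective, so multiplication by some power of $a$ on $F$ factors through a free module. Hence the Artinian modules $H^i_{\g m}(F)$, $i\le2$, are killed by a power of $\g m$ and have finite length.

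\begin{prop}\label{growth}
Let $(A,\g m)$ be a local ring of depth $\ge3$ and $t\in\g m$ a non-zero-divisor. Let $E$ be a bundle of rank $r$ on $U=A^\circ$ which is trivial on $U_0=(A/t)^\circ$. If there is a constant $C$ such that
\[
\ell\big(H^1(U,E^{\ot k})/t\big)\le Cr^k\quad\text{for all }k\ge0,
\]
then $E$ is trivial.
\end{prop}

\begin{proof}
Fix a trivialization of $E|_{U_0}$. It induces one for each $E^{\ot k}|_{U_0}$.

\emph{Step 1: an Euler characteristic.} Let $Q$ be a coherent sheaf on $U$. Choose finite modules $F_1$ and $F_2$ extending $Q^{\oplus r^k}$ and $Q\ot E^{\ot k}$. The kernel and cokernel of $t$ on $Q\ot E^{\ot k}$ are $Q[t]\ot E^{\ot k}$ and $(Q/t)\ot E^{\ot k}$. So the trivialization identifies $F_1[t]$ with $F_2[t]$, and $F_1/t$ with $F_2/t$, over $U$. Put
\[
\delta_k(Q)=\{F_1:F_2\}=[F_1/t:F_2/t]-[F_1[t]:F_2[t]].
\]
By Lemma \ref{indexlemma}(1) and (3), this does not depend on the choice of $F_1,F_2$.

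A short exact sequence of coherent sheaves on $U$ extends to a short exact sequence of finite modules. Applying Lemma \ref{indexlemma}(2) to the resulting six-term sequences of kernels and cokernels of $t$, we see that $\delta_k$ is additive. It therefore defines a linear form on $G_0(U)\ot\mathbb Q$, where $G_0(U)$ is the Grothendieck group of coherent sheaves. Comparing $\co^{\oplus r^{k+1}}$ with $E^{\ot(k+1)}$ through $(E^{\ot k})^{\oplus r}$ gives
\begin{equation}\label{cocycle}
\delta_{k+1}(\co)=r\,\delta_k(\co)+\delta_1(E^{\ot k}).
\end{equation}

\emph{Step 2: polynomiality.} The sheaves $Q\ot E$ and $Q^{\oplus r}$ have the same lengths at the generic points of their support. Hence the operator $\tau[Q]=[Q\ot E]-r[Q]$ lowers the filtration of $G_0(U)$ by dimension of support, and is nilpotent. Put $d_k=\delta_k(\co)/r^k$. Then $d_0=0$ and, by \eqref{cocycle},
\[
d_{k+1}-d_k=\tfrac1r\,\delta_1\big((1+\tau/r)^k[\co]\big).
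\]
The right side is a polynomial in $k$. So $d_k$ is given by a polynomial for all $k\ge0$.

\emph{Step 3: conclusion.} The finite module $M_k=H^0(U,E^{\ot k})$ has no $t$-torsion. Since $\depth A/t\ge2$, there is an exact sequence
\[
0\to M_k/t\to(A/t)^{\oplus r^k}\to H^1(U,E^{\ot k})[t]\to0 .
\]
As $H^1(U,E^{\ot k})$ has finite length, we get
\[
\delta_k(\co)=\ell\big(H^1(U,E^{\ot k})[t]\big)=\ell\big(H^1(U,E^{\ot k})/t\big).
\]
Thus $0\le d_k\le C$. The polynomial $d_k$ is constant, so $d_1=d_0=0$. Hence $M_1/t$ is free over $A/t$. Since $t$ is regular on $M_1$, the module $M_1$ is free.
\end{proof}

\begin{cor}\label{regular}
Let $B$ be a regular local ring of dimension three and $E$ a bundle of rank $r$ on $B^\circ$. If $h^1(E^{\ot k})/r^k$ is bounded, then $E$ is trivial.
\end{cor}

\begin{proof}
Take for $t$ a regular parameter. Every bundle on $(B/t)^\circ$ is trivial, because reflexive modules over a regular local ring of dimension two are free.
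\end{proof}

The next statement is close to results of \cite{DLM,DS}. We include a direct proof.

\begin{prop}\label{lci}
Let $B=P/(g_1,\dots,g_c)$ have dimension three, where $P$ is a regular local ring of characteristic $p>0$ and $(g_i)$ is a regular sequence. Let $E$ be a bundle of rank $r$ on $B^\circ$, and $E_e=\mathrm{Fr}^{e*}E$ its pull-back by the $e$th power of Frobenius. If $h^1(E_e)$ is bounded, then $E$ is trivial.
\end{prop}

\begin{proof}
Put $q=p^e$, $\tilde B=P/(g_1^q,\dots,g_c^q)$ and $\g a=(g_1,\dots,g_c)\tilde B$. The $q$th power map of $B$ factors as
\[
B\xrightarrow{\ \varphi\ }\tilde B\longrightarrow\tilde B/\g a=B .
\]
The map $\varphi$ is a base change of the $q$th power map of $P$. By Kunz's theorem it is flat, and its closed fibre has length $q^{c+3}$. The $B$-modules $\g a^i/\g a^{i+1}$ are free, of total rank $q^c$. So $\tilde E=\varphi^*E$ is an iterated extension of $q^c$ copies of $E_e$, and
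\[
q^{c+3}h^1(E)=h^1(\tilde E)\le q^c\,h^1(E_e).
\]
Letting $e$ grow gives $h^1(E)=0$. The same reasoning applied to $E_e$ gives $h^1(E_e)=0$ for all $e$.

Let $M=H^0(E)$, $M_e=H^0(E_e)$ and $\tilde M=H^0(\tilde E)=\varphi^*M$. As $H^1(\g a\tilde E)=0$, the map $\tilde M\to M_e$ is surjective. Hence $\g a^i\tilde M$ maps onto
\[
H^0(\g a^i\tilde E/\g a^{i+1}\tilde E)=(\g a^i/\g a^{i+1})\ot_BM_e .
\]
Descending induction on $i$ now gives $H^0(\g a^i\tilde E)=\g a^i\tilde M$. Therefore $M_e=\tilde M/\g a\tilde M=\mathrm{Fr}^{e*}M$.

Let $\g q$ be a parameter ideal of $B$. Since $M_e$ has depth three and rank $r$, we have $\ell(M_e/\g qM_e)=r\,\ell(B/\g q)$. Let $\mu$ be the minimal number of generators of $M$. For large $e$, the $q$th powers of the entries of a minimal presentation of $M$ lie in $\g q$, so $M_e/\g qM_e\simeq(B/\g q)^{\oplus\mu}$. Hence $\mu=r$, and $E$ is trivial.
\end{proof}

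\subsection{A uniform bound}
The next result is what allows an arbitrary special fibre. Note that the obstruction space $H^2_{\g m}(A/t)$ may have infinite length here.

\begin{prop}\label{bound}
Let $(A,\g m)$ be a quotient of a Gorenstein local ring $P$ of dimension four, and let $t\in\g m$ satisfy $\dim A/t=3$. Let $Z\subset\Spec A$ be closed, with $Z\cap V(t)=\{\g m\}$, and let $U$ be its complement. Let $\g p\in Z\setminus\{\g m\}$ be such that $B=A_{\g p}$ is Gorenstein of dimension three. Then there is a constant $C$ such that
\[
h^1(E|_{B^\circ})\le C\cdot\operatorname{rank}E
\]
for every bundle $E$ on $U$ which is trivial on $U_0=(A/t)^\circ$.
\end{prop}

\begin{proof}
We have $\dim Z=1$, so $B^\circ\subset U$ and $\dim P_{\g p}=3$. Write $D^i=\Ext^i_P(-,P)$. Fix $E$, of rank $r$, and a trivialization of $E|_{U_0}$. Choose a finite $A$-module $F$ extending $E^\vee$ and put
\[
N=D^0(A),\qquad M=D^0(F),\qquad H=D^1(N),\qquad G=D^1(M).
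\]
Then $M|_U=E\ot N|_U$. The modules $N$ and $H$ do not depend on $E$.

\emph{Step 1: first properties.} The associated primes of $M$ and $N$ are four-dimensional primes of $A$, so they do not contain $t$. Being duals over $P$, both modules are maximal Cohen--Macaulay (or zero) at the primes of $P$ of height $\le2$. Hence $G$ and $H$ have dimension $\le1$. Since $B$ is Gorenstein, $N_{\g p}\simeq B$, and local duality gives $h^1(E|_{B^\circ})=\ell(G_{\g p})$.

Let $G'\subset G$ and $H'\subset H$ be the submodules of elements killed by a power of $t$, with quotients $G''$ and $H''$. As $t$ is regular on $G''$ and $\dim G''\le1$, the associativity formula for multiplicities gives
\begin{equation}\label{b1}
h^1(E|_{B^\circ})=\ell(G''_{\g p})\le\ell(G''/t)<\infty .
\end{equation}

\emph{Step 2: two fixed modules.} The trivialization identifies $M/t$ with $(N/t)^{\oplus r}$ on $A^\circ$. The functors $D^i$, $i\le3$, kill modules of finite length. So a map with kernel and cokernel of finite length induces isomorphisms on $D^1$ and $D^2$. We obtain
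\[
D^i(M/t)\simeq K_i^{\oplus r},\qquad K_i:=D^i(N/t),\qquad i=1,2 .
\]
The long exact sequences for multiplication by $t$ on $M$ and on $N$ now give
\begin{equation}\label{b2}
\begin{aligned}
K_1^{\oplus r}&\twoheadrightarrow G[t],&\qquad G/t&\hookrightarrow K_2^{\oplus r},\\
K_1&\twoheadrightarrow H[t],& H/t&\hookrightarrow K_2 .
\end{aligned}
\end{equation}

\emph{Step 3: comparison of $G$ with $H^{\oplus r}$.} The support of $G\oplus H$ meets $U_0$ in a finite set $\Lambda$ of closed points of $A^\circ$. At each $y\in\Lambda$, lift the trivialization to a basis of $E_y$. This gives $M_y\simeq N_y^{\oplus r}$, and hence $G_y\simeq H_y^{\oplus r}$. By functoriality of the long exact sequence, the latter isomorphism is compatible with the maps \eqref{b2}.

On $A^\circ$, the sheaves $G'$ and $H'$ are supported on $\Lambda$, with stalks $G_y$ and $H_y$. So we have identified $G'$ with $H'^{\oplus r}$ on $A^\circ$, and $\{G':H'^{\oplus r}\}=0$ by Lemma \ref{indexlemma}(3). We have $G'[t]=G[t]$, and the sequence $0\to G'/t\to G/t\to G''/t\to0$ is exact. Thus $\{G:G'\}=\ell(G''/t)$, and likewise for $H$. By transitivity,
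\begin{equation}\label{b3}
\ell(G''/t)-r\,\ell(H''/t)=\big[G/t:(H/t)^{\oplus r}\big]-\big[G[t]:H[t]^{\oplus r}\big].
\end{equation}

\emph{Step 4: estimates.} Let $L\subset K_2$ be the inverse image of $H^0_{\g m}(K_2/(H/t))$, and put $c_2=\ell(L/(H/t))$. The submodules $G/t$ and $(H/t)^{\oplus r}$ of $K_2^{\oplus r}$ agree on $A^\circ$. Hence $G/t\subset L^{\oplus r}$, and
\[
\big[G/t:(H/t)^{\oplus r}\big]\le rc_2 .
\]
The quotients $G[t]$ and $H[t]^{\oplus r}$ of $K_1^{\oplus r}$ also agree on $A^\circ$. They therefore become equal once each is divided by its $H^0_{\g m}$. With $c_1=\ell(H^0_{\g m}(H[t]))$, this gives
\[
\big[G[t]:H[t]^{\oplus r}\big]=\ell\big(H^0_{\g m}(G[t])\big)-rc_1\ge-rc_1 .
\]
By \eqref{b1} and \eqref{b3}, we can take $C=\ell(H''/t)+c_1+c_2$.
\end{proof}

\section{Extension of vector bundles in flat families}\label{families}

In this section $f:X\to S$ is flat and of finite type, with fibres of pure dimension $n$. We fix a closed set $Z\subset X$ with $\dim Z_s\le n-3$ for all $s$. We write $j:U\to X$ for the inclusion of its complement, and fix a bundle $E$ of rank $r$ on $U$. Its restriction to $U_s$ is $E_s$.

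\subsection{Formal triviality and constructibility}
The two lemmas below are standard.

\begin{lemma}\label{formal}
Let $(R,\g n)\to A$ be a flat local homomorphism and $A_0=A/\g nA$. Let $I\subset A$ be an ideal containing an $A_0$-regular sequence of length two. Let $F$ be a bundle on $W=\Spec A\setminus V(I)$, and $N$ a finite $R$-module.
\begin{enumerate}[(1)]
\item $H^0(W,\co\ot_RN)=A\ot_RN$.
\item There is a matrix $\psi$ over $A$, independent of $N$, such that $H^0(W,F\ot_RN)=\Ker(\psi\ot N)$. Triviality of $F$ can be checked after a faithfully flat extension of $A$.
\item If $F/\g n^kF$ is trivial for all $k$, then $F$ is trivial.
\item If $I$ contains an $A_0$-regular sequence of length three and $F/\g nF$ is trivial, then $F$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By flatness, an $A_0$-regular sequence is regular on $A\ot_RN$ \cite[Lemma 1.2.17]{BH}.

(2) As $W$ is quasi-affine, $F^\vee$ has a presentation by free sheaves. Its dual $0\to F\to\co^a\xrightarrow{\psi}\co^b$ is locally split, so it stays exact after any tensor product. Now apply (1). The bundle $F$ is trivial exactly when $\Ker\psi$ is a free $A$-module, and this property descends.

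(3) We may assume that $A$ is complete. Then
\[
H^0(W,F)=\Ker\psi=\varprojlim H^0(W,F/\g n^kF),
\]
and the transition maps are surjective by (1). So a basis of $F/\g nF$ lifts to a map $\co^m\to F$, where $m$ is the rank. Likewise the dual basis lifts to $F\to\co^m$. The composite is a matrix over $A$ congruent to the identity, hence invertible. Thus $F\simeq\co^m$.

(4) Here $H^1(W,\g n^kF/\g n^{k+1}F)=0$. A basis therefore lifts to all orders, and (3) applies.
\end{proof}

\begin{lemma}\label{constructible}
Let $X'\subset X$ be an open subscheme whose fibres satisfy $\mathrm S_2$. Then the set
\[
\mathrm{Bad}(X')=\{w\in X'\,:\,E_{f(w)}\text{ is not trivial at }w\}
\]
is constructible.
\end{lemma}

\begin{proof}
We may assume that $X=X'$ is affine. By Noetherian induction, we may take $S$ integral and replace it by a dense open subset. Lemma \ref{formal}(1) gives $j_*\co_U=\co_X$, and the same holds on the fibres. As in Lemma \ref{formal}(2), there is then a matrix $\psi$ on $X$ with $j_*E=\Ker\psi$ and $j_*E_s=\Ker(\psi|_{X_s})$. By generic flatness, we may assume that $\Coker\psi$ is flat over $S$. Then $j_*E$ is flat over $S$ and restricts to $j_*E_s$ on $X_s$. By the fibrewise criterion for flatness, $\mathrm{Bad}(X)$ is the closed set where $j_*E$ is not free.
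\end{proof}

The sets of points of $X$ at which the fibre is smooth, a local complete intersection, or $\mathrm S_2$ are all open \cite[IV, \S\S12.1 and 19.3]{ega}. The lemma applies to each of them.

\subsection{Arbitrary special fibre}

\begin{thm}\label{local}
Let $w\in X_s$ specialize to $x\in X_o$, and assume that $E_o$ is trivial at $x$. Then $E_s$ is trivial at $w$ in each of the following cases:
\begin{enumerate}[(a)]
\item $X_s$ is smooth at $w$;
\item $X_s$ is a local complete intersection at $w$, and the residue fields of $s$ and $o$ have the same characteristic.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $w\in Z$ and $w\neq x$. Steps 1--3 treat (a), and (b) in positive characteristic.

\emph{Step 1: reduction to a discrete valuation ring.} There is a discrete valuation ring $R$ and a morphism $\Spec R\to X$ taking the generic point to $w$ and the closed point to $x$ \cite[II, 7.1.9]{ega}. Change the base to $R$. By Lemma \ref{formal}(2), the conclusion can be checked after extending the residue field of $s$. So we may assume that $S=\Spec R$ and that $w,x$ are the two points of a section of $f$.

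Let $t$ be a uniformizer and $K$ the field of fractions of $R$. Let $(A,\g m)=\co_{X,x}$, and let $\g p\subset A$ correspond to $w$. Then $\g p+tA=\g m$ and $\dim A/t=\dim A_{\g p}=n$.

\emph{Step 2: reduction to relative dimension three.} We choose $y_1,\dots,y_{n-3}\in\g p$ successively. We require $y_{i+1}$ to avoid the generic points, other than $\g m$, of
\[
V(t,y_1,\dots,y_i)\quad\text{and}\quad Z\cap V(t,y_1,\dots,y_i).
\]
None of these primes contains $\g p$, because $\g p+tA=\g m$. In case (a) we also require $y_{i+1}\notin\g p^2A_{\g p}+(y_1,\dots,y_i)A_{\g p}$. This is possible, since prime avoidance allows one of the ideals not to be prime.

Put $A'=A/(y_1,\dots,y_{n-3})$ and $B=A'_{\g p}$. Then $\dim A'/t=3$, and $Z$ meets $\Spec A'/t$ only at the closed point. Since $\dim B\ge3$ and $\dim A'\le4$, both are equalities. As $A_{\g p}$ is Cohen--Macaulay, $(y_i)$ is a regular sequence in it. So $B$ is a complete intersection, and it is regular in case (a). Finally, $A'$ is a quotient of a regular local ring. Dividing that ring by a maximal regular sequence in the kernel presents $A'$ as a quotient of a Gorenstein ring of dimension four. Thus Proposition \ref{bound} applies to $A'$.

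\emph{Step 3: triviality.} All the bundles $E^{\ot k}$ are trivial on $(A'/t)^\circ$. In characteristic $p$, so are all the $\mathrm{Fr}^{e*}E$. Proposition \ref{bound} yields
\[
h^1(E^{\ot k}|_{B^\circ})\le Cr^k,\qquad\text{respectively}\qquad h^1(\mathrm{Fr}^{e*}E|_{B^\circ})\le Cr .
\]
By Corollary \ref{regular} in case (a), and by Proposition \ref{lci} in case (b), the bundle $E|_{B^\circ}$ is trivial.

The regular sequence $(y_i)$ defines a flat local homomorphism
\[
K[Y_1,\dots,Y_{n-3}]_{(Y)}\to A_{\g p}.
\]
Its closed fibre $B$ has depth three and meets $Z$ only at the closed point. By Lemma \ref{formal}(4), $E$ is trivial at $w$.

\emph{Step 4: case (b) in characteristic zero.} We return to the original $X$ and $S$, which we may take affine. The data $(f,Z,E)$, the conditions on them, and the trivialization of $E_o$ near $x$ descend to a finitely generated subring \cite[IV, \S\S8, 9 and 11.2]{ega}. So we may assume that $S$ is of finite type over $\mathbb Z$, with $s$ and $o$ of characteristic zero.

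Let $X'$ be the locus where the fibres are local complete intersections, and suppose that $w\in\mathrm{Bad}(X')$. By Lemma \ref{constructible}, $\mathrm{Bad}(X')$ contains a dense open subset $W'$ of $W=\overline{\{w\}}$. For all large primes $p$, the set $W'\ot\mathbb F_p$ is dense in $W\ot\mathbb F_p$ \cite[IV, 9.5.3]{ega}.

The trivialization of $E_o$ spreads out to the intersection of $U$ with a neighbourhood of $x$ in $f^{-1}(\overline{\{o\}})$. Hence $E_{f(x')}$ is trivial at $x'$ for all $x'$ in a dense open subset of $\overline{\{x\}}\subset W$. For large $p$, this subset has a point $x'$ of characteristic $p$. Then $x'$ is a specialization of a point of $W'\ot\mathbb F_p$. This contradicts case (b) in characteristic $p$.
\end{proof}

\subsection{Fibres satisfying $\mathrm S_2$}
Suppose now that all fibres of $f$ satisfy $\mathrm S_2$. Let $\Phi=S\setminus f(\mathrm{Bad}(X))$ be the set of $s$ for which $j_*E_s$ is locally free. It is constructible, by Lemma \ref{constructible} and Chevalley's theorem.

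\begin{prop}\label{closed}
Assume that $S$ is reduced and that $\Phi$ is dense. If $E_o$ is trivial at $x\in X_o$, then $E$ is trivial at $x$.
\end{prop}

\begin{proof}
Being dense and constructible, $\Phi$ contains the generic points of $S$.

\emph{First case: $S$ is the spectrum of a discrete valuation ring with uniformizer $t$.} Suppose that $E$ is not trivial at $x$. Among the generic points of the closed set where $E$ is not trivial, choose one, $z$, which specializes to $x$. It lies in $Z$ and in the closed fibre. Put $A=\co_{X,z}$. Then $j_*E$ restricts to a bundle $F$ on $A^\circ$. The restriction of $F$ to $(A/t)^\circ$ is $j_*E_o$, which is trivial. So there are injections
\[
H^1(A^\circ,F^{\ot k})/t\hookrightarrow H^2_{\g m}(A/t)^{\oplus r^k}.
\]
The ring $A/t$ is $\mathrm S_2$, equidimensional of dimension $\ge3$, and a quotient of a regular ring. For such a ring $H^2_{\g m}$ has finite length \cite[VIII, 2.3]{sga2}. By Proposition \ref{growth}, $F$ is trivial, a contradiction.

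\emph{General case.} Take $X$ and $S$ affine, and descend to a finitely generated subring as above. Each generic point of the new base is the image of a generic point of $S$, so the hypotheses persist. The completion of $\co_{S,o}$ is now reduced, by excellence. By Lemma \ref{formal}(2) we may therefore assume that $S=\Spec R$, where $(R,\g n,\kappa)$ is complete, reduced and of positive dimension, and $o$ is the closed point. We may also assume that $x\in Z$. Replace $U$ by its intersection with $\Spec A$, where $A=\co_{X,x}$.

Let $\mathcal P$ be the set of primes $\g r\in\Phi$ with $\dim R/\g r=1$. The scheme $R^\circ$ is Jacobson \cite[IV, 10.5.9]{ega} and $\Phi$ contains a dense open set, so $\bigcap_{\g r\in\mathcal P}\g r=0$. For $\g r\in\mathcal P$, the normalization $R'$ of $R/\g r$ is a discrete valuation ring, finite over $R$. By the first case, $E\ot R'$ is trivial at each closed point of the semi-local ring $A\ot_RR'$. Hence it is trivial on $U\ot R'$.

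We now follow the construction of a hull in \cite{Sch}. View a basis of $E_o$ as a section $e_1$ of $F/\g nF$, where $F=E^{\oplus r}$. Put $\mathsf H=H^1(U,F/\g nF)$ and $J_1=\g n$. Suppose that $e_1$ has been lifted to a section $e_k$ of $F/J_kF$. The obstruction to lifting $e_k$ modulo $\g nJ_k$ is an element
\[
\mathrm{ob}_k\in\mathsf H\ot_\kappa J_k/\g nJ_k .
\]
Let $J_{k+1}/\g nJ_k$ be the smallest subspace $V$ such that $\mathrm{ob}_k\in\mathsf H\ot V$. Then $e_k$ lifts to a section $e_{k+1}$ of $F/J_{k+1}F$.

Take $\g r$ and $R'$ as above, and let $t$ be a uniformizer of $R'$. The image of $\mathrm{ob}_k$ in $\mathsf H\ot_\kappa(J_kR'/tJ_kR')$ is the obstruction to lifting $e_k$ from $R'/J_kR'$ to $R'/tJ_kR'$. It vanishes, by the triviality of $E\ot R'$ and Lemma \ref{formal}(1). By minimality, $J_{k+1}R'\subset tJ_kR'$. It follows that $\bigcap_kJ_k\subset\g r$ for each $\g r\in\mathcal P$, and so $\bigcap_kJ_k=0$.

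In a complete local ring, a decreasing sequence of ideals with zero intersection eventually enters each $\g n^m$ (Chevalley's lemma). Thus $E/\g n^mE$ is trivial for all $m$, and Lemma \ref{formal}(3) concludes the proof.
\end{proof}

\section{Distributions on singular fibres}

Let $f:X\to S$ and $\cv$ be as in the first sentence of Theorem \ref{A}. Put $U=\mathrm{Reg}(\cv)$ and $E=T_\cv|_U$, and let $r$ be the rank of $E$.

\subsection{Kupka singularities}
In this subsection $\cv$ is involutive. Let $x$ be a generic point of $\sing(\cv)\cap X_o$, and $(A_0,\g m)=\co_{X_o,x}$. A derivation $v$ of $A_0$ acts on $H^2_{\g m}(A_0)$. If $v(A_0)\subset\g m$, it preserves the socle, by the Leibniz rule.

\begin{dfn}\label{kupka}
The point $x$ is a \emph{Kupka point} if $A_0$ is Cohen--Macaulay of dimension two and:
\begin{enumerate}[(K1)]
\item $\det E$ is trivial at $x$;
\item there are a basis $v,w_2,\dots,w_r$ of $T_{\cv_o,x}$ and elements $z_2,\dots,z_r\in A_0$ such that $w_i(z_j)=\delta_{ij}$, $v(z_j)=0$ and $v(A_0)\subset\g m$;
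\item $v$ acts injectively on the socle of $H^2_{\g m}(A_0)$.
\end{enumerate}
\end{dfn}

This includes the classical notion of \cite{Kup,Med}, which is the one used in \cite{PS}.

\begin{lemma}
Suppose that $f$ is smooth at $x$ and $\dim A_0=2$. Suppose that, near $x$, $\cv$ is the kernel of a relative $(n-r)$-form $\omega$ which is locally decomposable and nowhere zero on $U$. If $\omega(x)=0$ and $\mathrm d\omega(x)\ne0$, then $x$ is a Kupka point.
\end{lemma}

\begin{proof}
The form $\omega$ trivializes $\det(T_f/E)$ on $U$, which gives (K1). From now on we work over $A_0$.

By integrability, $\mathrm d\omega=\alpha\wedge\omega$ generically. So $\mathrm d\omega$ is decomposable, and its kernel $W$ is a direct summand of $T_{X_o,x}$ of rank $r-1$ contained in $T_{\cv_o,x}$. Choose $z_2,\dots,z_r$ whose differentials give a basis of $W^\vee$, and let $(w_i)$ be the dual basis. The fields in $T_{\cv_o,x}$ which kill the $z_j$ form a complement to $W$. This complement is reflexive of rank one, so it has a generator $v$. Then $\omega=i_vi_{w_2}\cdots i_{w_r}\Theta$ for a volume form $\Theta$, and $\omega(x)=0$ forces $v(A_0)\subset\g m$. This proves (K2).

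Since $[v,w_i]$ kills the $z_j$, it lies in $A_0v$. Hence $i_v\mathrm d\omega=L_v\omega=\operatorname{div}_\Theta(v)\,\omega$. The left side has no zeros on $A_0^\circ$, so $\operatorname{div}_\Theta(v)$ is a unit. Its value $\lambda\ne0$ at $x$ is the trace of the composite
\[
\Omega^1(x)\xrightarrow{\ v\ }\g m/\g m^2\xrightarrow{\ \mathrm d\ }\Omega^1(x),
\]
which is also the trace of $v$ on $\g m/\g m^2$. For regular parameters $y_1,y_2$, the socle is spanned by the \v Cech class of $1/y_1y_2$. The field $v$ multiplies this class by $-\lambda$, which proves (K3).
\end{proof}

\begin{prop}\label{kupkafree}
The bundle $E$ is trivial at every Kupka point.
\end{prop}

\begin{proof}
By Lemma \ref{formal}(3), it suffices to work over an Artinian quotient $(R,\g n)$ of $\co_{S,o}$. Put $A=\co_{X,x}\ot R$, so that $E$ becomes an involutive bundle of vector fields on $A^\circ$. Lift the $z_j$ to $A$. The map $(\mathrm dz_j):E\to\co^{r-1}$ is surjective, and its kernel is isomorphic to $\det E$. By (K1) we obtain
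\[
0\to\co\cdot\tilde v\to E\to\co^{r-1}\to0 ,
\]
where $\tilde v$ can be chosen to reduce to $v$. Let $\xi_2,\dots,\xi_r\in H^1(A^\circ,\co)$ be the classes of this extension. We show that they vanish.

Fix $i$. On an affine covering, lift the $i$th basis vector to fields $w^\alpha$ in $E$. Then $w^\alpha-w^\beta=\xi^{\alpha\beta}\tilde v$, where $(\xi^{\alpha\beta})$ represents $\xi_i$. Applying this equation to $a\in A$ shows that $\tilde v(a)\,\xi_i=0$. The bracket $[\tilde v,w^\alpha]$ lies in $E$ and kills the $z_j$, so it equals $c^\alpha\tilde v$ for a function $c^\alpha$. Hence $\tilde v(\xi^{\alpha\beta})=c^\alpha-c^\beta$, that is, $\tilde v(\xi_i)=0$.

By Lemma \ref{formal}(1), the modules $H^1(A^\circ,\g n^k\co)$ inject into $H^1(A^\circ,\co)$. They form a finite filtration whose graded pieces embed in $H^2_{\g m}(A_0)\ot\g n^k/\g n^{k+1}$. If $\xi_i\neq0$, some coordinate of its leading term is a non-zero element of
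\[
\{\xi\in H^2_{\g m}(A_0)\,:\,v(\xi)=0\text{ and }v(a)\xi=0\text{ for all }a\in A_0\}.
\]
By the Leibniz rule, this set is an $A_0$-submodule. It therefore contains a non-zero element of the socle, contrary to (K3).
\end{proof}

\subsection{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}
We treat hypotheses (1) and $(1')$ together. Under either one, $\sing(\cv)\cap X_o$ has dimension $\le n-2$. By properness and semicontinuity of fibre dimension \cite[IV, 13.1.5]{ega}, we may shrink $S$ so that this holds in every fibre.

Let $X^{(2)}\subset X$ be the open set where the fibres satisfy $\mathrm S_2$. On it we have $j_*\co_U=\co_X$, by Lemma \ref{formal}(1). So vector fields on $U$ extend, and the same is true in each fibre. Since $T_f/T_\cv$ is torsion-less, we get
\begin{equation}\label{push}
T_\cv=j_*E\quad\text{and}\quad T_{\cv_s}=j_*E_s\qquad\text{on }X^{(2)}.
\end{equation}

Enlarge $U$ by adding all points of $X^{(2)}$ at which $E$ is trivial, and keep writing $E=T_\cv|_U$. This is still a vector bundle, $E_s=T_{\cv_s}|_{U_s}$, and \eqref{push} still holds. By (1), or by $(1')$ and Proposition \ref{kupkafree}, the set $Z=X\setminus U$ now satisfies $\dim Z_o\le n-3$. After shrinking $S$ again, we are in the setting of Section \ref{families}. By (2), $E_o$ is trivial at every point of $X_o$.

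\begin{proof}[Proof of Theorem \ref{A}]
Let $X'\subset X^{(2)}$ be the smooth locus of $f$ or, if $S$ is a scheme over a field, the locus where the fibres are local complete intersections. By \eqref{push}, $\mathrm{Bad}(X')$ is the set of $w\in X'$ at which $T_{\cv_{f(w)}}$ is not free. It is constructible, so each point of its closure is a specialization of one of its points. By Theorem \ref{local}, this closure does not meet $X_o$. Its image under the proper map $f$ is a closed set not containing $o$, and the complement is the required neighbourhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Shrinking $S$, we may assume that $X=X^{(2)}$. Then $\LF=\Phi$. The set of points at which a bundle is trivial is open, and $f$ is proper. So a bundle which is trivial at all points of $X_o$ is trivial at all points over a neighbourhood of $o$. Its direct image is then locally free there, and restricts to the direct image on each fibre.

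(i) Apply Proposition \ref{closed} over the closure $S'$ of $\LF$, with its reduced structure. After shrinking $S$, the direct image of $E$ on $X\times_SS'$ is a vector bundle whose restrictions to the fibres are the $T_{\cv_s}$. In particular $\LF=S'$.

(ii) By Theorem \ref{A}, $\LF$ is dense, so $\LF=S$ by (i). If $S$ is reduced, the vector bundle in (i) is $j_*E=T_\cv$.

(iii) The fibre $X_o$ has depth $\ge3$ at all points of $Z_o$. By Lemma \ref{formal}(4), $E$ is trivial at all points of $X_o$.
\end{proof}

Since these arguments cover hypothesis $(1')$, Theorem \ref{C} is proved as well. \qed

\section{Examples}

We first explain how to turn bundles into foliations. Let $S$ be an affine variety over an algebraically closed field $\Bbbk$. Let $Y\to S$ be flat and projective with normal fibres. Let $E$ be a bundle on the complement of a closed set $Z\subset Y$ of codimension $\ge3$ in each fibre. After a twist by a negative power of an ample line bundle, $E$ is a subbundle of some $\co^m$. Take an abelian variety $J$ of dimension $m$ and put $X=Y\times J$, so that $T_{X/S}$ is the pull-back of $T_{Y/S}\oplus\co^m$. Let $T_\cv$ be the pull-back of $j_*E\subset\co^m$.

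The quotient $\co^m/j_*E$ embeds in $j_*(\co^m/E)$, which is locally the kernel of a matrix. So $\cv$ is a distribution. It is involutive, since it is locally generated by fields which are translation invariant along $J$ and kill the functions on $Y$. Moreover $\sing(\cv)\subset Z\times J$, and $T_{\cv_s}$ is the pull-back of $j_*E_s$. In particular, hypothesis (1) holds at every point of $S$.

\begin{ex}[Every closed set occurs as $\LF$]\label{cone}
Let $C$ be the normal projective cone over an abelian surface, with vertex $y$. A non-zero class in $H^1(\co)$ of the surface pulls back to a class $\xi\in H^1(C\setminus\{y\},\co)$ with non-zero image in $H^2_y(\co_C)$. Given functions $g_1,\dots,g_k$ on $S$, let $E_i$ be the extension of $\co$ by $\co$ on $(C\setminus\{y\})\times S$ with class $g_i\xi$.

If $g_i(s)=0$, then $(E_i)_s$ is trivial. Conversely, suppose that $(E_i)_s$ is trivial at $y$. Its distinguished section is then given by two functions with no common zero off $y$. As $\dim C=3$, they do not both vanish at $y$. So the extension splits near $y$, and $g_i(s)=0$. Taking $Y=C\times S$ and $E=\bigoplus E_i$, we obtain $\LF=V(g_1,\dots,g_k)$.
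\end{ex}

\begin{ex}[Failure at Gorenstein points]\label{mu2}
Let $\Bbbk$ have characteristic two and $S=\Spec\Bbbk[t]$. On $P=(\PP^1)^4\times S$, consider the vector field
\[
D=\sum_{i=1}^4(x_i^2+tx_i)\,\partial_{x_i},\qquad D^2=tD .
\]
Its zeros are the points with all $x_i\in\{0,t\}$. Let $Y$ be the quotient, with $\co_Y=\Ker D$. It is flat and projective over $S$. Let $Z\subset Y$ be the image of the zeros, and let $E=\Ker(D+t)$ on $Y\setminus Z$.

Off $Z$ there is locally a function $g$ such that $u=Dg$ is a unit. Then $\co_P=\co_Y\oplus\co_Yg$ and $E=\co_Yu$. So $E$ is a line bundle, and both kernels commute with base change there. They also do so where $t\ne0$, since $D/t$ is a projector. On $\Bbbk[x_1,\dots,x_4]$ we have $\Ker D_0=\Bbbk\oplus\operatorname{Im}D_0$, by the case of one variable and the K\"unneth formula. Each element $D_0h$ lifts to $(D+t)h\in\Ker D$. Hence every fibre $Y_s$ is the quotient of $P_s$ by $D_s$, and is normal. Clearly $E_0=\co$.

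For $t\neq0$, the functions $y_i=x_i^2+tx_i$ are local coordinates at each zero of $D$, and $Dy_i=ty_i$. The completed local ring of $Y_s$ there is the ring of even power series in four variables, which is Gorenstein. The completion of $j_*E_s$ is the module of odd series, which is not free. Thus $\LF=\{0\}$, although all the other fibres are normal and Gorenstein.
\end{ex}

\begin{ex}[Codimension two]\label{quadrics}
Consider the foliations of $\PP^3_{\mathbb C}$ with first integral $(xy+tz^2)/w^2$. Their singular sets have codimension two. For $t=0$ the foliation is a linear pull-back from the plane, with tangent sheaf $\co(1)\oplus\co$. For $t\ne0$ the tangent sheaf at $(0:0:0:1)$ is the module of relations among $y,x,2tz$, which is not free. The generic point of the line $x=y=0$ in the special fibre is not a Kupka point.
\end{ex}

\begin{question}
Does Theorem \ref{local}(b) hold without the assumption on the characteristics? Over $\mathbb C$, does the conclusion of Theorem \ref{A} hold at all rational singularities of $X_s$?
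\end{question}

\appendix
\section{Generalities on the index of two modules}\label{index}

Let $(A,\g m)$ be a local ring. For a map $u$ whose kernel and cokernel have finite length, put $\chi(u)=\ell(\Coker u)-\ell(\Ker u)$. This is additive under composition.

An \emph{identification} of finite modules $F_1$ and $F_2$ is an isomorphism of the associated sheaves on $A^\circ$. It is induced by a pair of maps $u_i:L\to F_i$ with kernels and cokernels of finite length; one can take $L=\g m^NF_1$ with $N$ large. Any two such pairs are dominated by a third. Hence the integer
\[
[F_1:F_2]=\chi(u_1)-\chi(u_2)
\]
depends only on the identification. If the identification is induced by $u:F_2\to F_1$, then $[F_1:F_2]=\chi(u)$.

Fix $t\in\g m$. Given only identifications of $F_1/t$ with $F_2/t$ and of $F_1[t]$ with $F_2[t]$, we put
\[
\{F_1:F_2\}=[F_1/t:F_2/t]-[F_1[t]:F_2[t]] .
\]

\begin{lemma}\label{indexlemma}
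\begin{enumerate}[(1)]
\item For composed identifications, $[F_1:F_3]=[F_1:F_2]+[F_2:F_3]$. The same holds for $\{\,:\,\}$.
\item If two bounded exact sequences $F_1^\bullet$ and $F_2^\bullet$ of finite modules are identified as complexes on $A^\circ$, then $\sum_i(-1)^i[F_1^i:F_2^i]=0$.
\item If $F_1$ and $F_2$ are identified, then $\{F_1:F_2\}=0$ for the induced identifications.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose one module $L$ mapping to all three.

(2) It suffices to treat short exact sequences $0\to F_i'\to F_i\to F_i''\to0$. Let $L=\g m^NF_1$ and $L'=L\cap F_1'$. The composite $L'\to F_2\to F_2''$ has image of finite length. By the Artin--Rees lemma, it vanishes once $N$ is increased. The sequence $0\to L'\to L\to L/L'\to0$ then maps to both given sequences, and the Snake Lemma gives the result.

(3) By (1), we may assume that the identification comes from an injection or a surjection, whose cokernel or kernel $Q$ has finite length. The Snake Lemma for multiplication by $t$ gives $\{F_1:F_2\}=\pm\big(\ell(Q/t)-\ell(Q[t])\big)=0$.
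\end{proof}

\end{document}
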